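# A short proof of the reduced-generator theorem for partially observed diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Chekroun, Tantet, Dijkstra and Neelin [1] attaches to a partially observed diffusion a closed dissipative operator. This operator describes the long-time mean of the reduced pseudo-generators, and acts on test functions as the diffusion operator with conditionally averaged coefficients. We give a one-page proof using stationarity, the tangent-line inequality for a convex function, and Itô's formula. Ergodicity, mixing and the Feller property are not needed. One integrability condition, tacit in [1], has to be made explicit, and we show that the statement is false without it. We also show that the operator used in the original proof need not be closed, closable or densely defined.

## 1. Setting and previous results

Consider the equation
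$$dX_t=F(X_t)\,dt+D(X_t)\,dW_t\quad\text{in }\mathbb R^d,$$
and put
$$\Sigma=DD^{\mathsf T},\qquad L=\tfrac12\sum_{i,j}\Sigma_{ij}\partial_{ij}+\sum_iF_i\partial_i .$$
As in [1], solutions are unique, continuous and non-explosive, and their Markov semigroup $P_t$ has an invariant probability measure $\mu$. By Jensen's inequality, $P_t$ is a contraction on $L^p(\mu)$ for $p=1,2$. It is strongly continuous there, because paths are continuous and bounded continuous functions are dense. Let $K$ be its generator in $L^2(\mu)$.

Let $h:\mathbb R^d\to V=\mathbb R^k$ be Borel, and let $m=h_*\mu$. Start the diffusion with $X_0\sim\mu$ and put $Y_t=h(X_t)$, so that every $Y_t$ has law $m$. Write
$$\bar u(v)=\mathbb E[u(X_0)\mid Y_0=v].$$
This is the fibre average $\int u\,d\mu_v$ of [1], and $u\mapsto\bar u$ is a contraction from $L^p(\mu)$ to $L^p(m)$. The *reduced Markov operators* and their *pseudo-generators* are
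$$T_tf=\overline{P_t(f\circ h)}=\mathbb E[f(Y_t)\mid Y_0=\cdot\,],\qquad G_tf=\overline{P_tK(f\circ h)}=\frac{d}{dt}T_tf .$$
The derivative is taken in $L^2(m)$, and the domain of $G_t$ is
$$\mathcal D_0=\{f\in L^2(m): f\circ h\in\operatorname{dom}K\}.$$

We write $\langle f,g\rangle=\int fg\,dm$, and call an operator $S$ *dissipative* if $\langle Sf,f\rangle\le0$ on its domain. Functions are real-valued; the complex statements follow by complexification. When $h$ is a linear projector, we choose coordinates in which $h(x)=(x_1,\dots,x_k)$.

### The known statement

The theorem of [1, §3.2] assumes that $h$ is continuous and onto, that $k<d$, and that $\mu$ is ergodic. It asserts that there is an operator $\mathcal G$ in $L^2(m)$ with four properties.

* **(C1)** $\mathcal G$ is closed and dissipative.
* **(C2)** As $t\to\infty$, $\int G_tf\,dm\to\int\mathcal Gf\,dm$ in the Cesàro sense, and in the ordinary sense if $\mu$ is strongly mixing.
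* **(C3)** If $h$ is a projector, then $\mathcal G$ is densely defined.
* **(C4)** If moreover $P_t$ is Feller and $C_c^\infty(\mathbb R^d)\subset\operatorname{dom}K$, then $\mathcal G$ acts on $C_c^2(V)$ as
$$\bar L=\tfrac12\sum_{i,j\le k}\bar\Sigma_{ij}\partial_{ij}+\sum_{i\le k}\bar F_i\partial_i .$$
In other words, it acts as the generator of the reduced equation $dv=\bar F(v)\,dt+\bar\Sigma(v)^{1/2}dW$.

The only proof I know of is the original one. It takes $\mathcal G=G_0$ and uses disintegration, the mean ergodic theorem, a closedness argument, a semiconjugacy argument for density, and Dynkin's structure theorem for Feller generators.

Two of these steps are invalid. The closedness argument uses $\|\bar u\|_{L^2(m)}=\|u\|_{L^2(\mu)}$, which holds only when $u$ is a function of $h$. The density argument defines $f_n$ by $f_n\circ h=h\circ\varphi_n$, although the right side need not be a function of $h$. Section 4 shows that both conclusions can fail for $G_0$.

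### Related work and credit

Conditionally averaged coefficients go back to Gyöngy [2] and, at equilibrium, to Legoll and Lelièvre [3]. The projected generator and the invariance of $m$ under the reduced dynamics are treated in [4, 5]. Differentiating reduced transfer operators at $t=0$ is an idea of Bittracher, Koltai and Junge [6]. Compressions of dissipative operators to subspaces of finite codimension are well understood [7], but here the codimension is typically infinite.

Our proof borrows two classical devices: testing against truncations, as in [8], and the closability of densely defined dissipative operators [9]. Both are proved where they are used.

## 2. The result

Claim (C4) presupposes that the conditional expectations $\bar F_i,\bar\Sigma_{ij}$ exist and that $\bar Lf$ lies in $L^2(m)$. We state this explicitly.

> **(H)** For every ball $B\subset V$ and all $i,j\le k$, the functions $F_i,\Sigma_{ij}$ are $\mu$-integrable on $h^{-1}(B)$, and $\bar F_i,\bar\Sigma_{ij}\in L^2(B,m)$.

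Condition (H) holds automatically whenever the operator $G_0$ of [1] is defined on $C_c^2(V)$ (see the Proposition in Section 4). If (H) is omitted, the printed theorem is false for every choice of $\mathcal G$, even when all the fibre integrals converge (Example 4).

**Theorem.** *Let $\mu$ be any invariant probability measure and $h$ any Borel map. There is an operator $\mathcal G$ in $L^2(m)$, with $\mathcal D_0\subset\operatorname{dom}\mathcal G$, such that:*

**(a)** *$\mathcal G$ is closed, dissipative and densely defined.*

**(b)** *$\int G_tf\,dm=0$ for all $t\ge0$ and $f\in\mathcal D_0$, and $\int\mathcal Gf\,dm=0$ for all $f\in\operatorname{dom}\mathcal G$.*

**(c)** *$\langle\mathcal Gf,g\rangle=\langle G_0f,g\rangle$ for all $f,g\in\mathcal D_0$. In particular, $\mathcal G$ extends $G_0$ if $\mathcal D_0$ is dense.*

**(d)** *If $h$ is a projector and (H) holds, then $\mathcal G$ extends $G_0$, its domain contains $C_c^2(V)$, and $\mathcal Gf=\bar Lf$ for $f\in C_c^2(V)$.*

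Part (a) gives (C1) and (C3). Part (b) gives both limits in (C2), as equalities at every time. Part (d) gives (C4).

The new contributions are this proof, the removal of the ergodicity, mixing, Feller and continuity hypotheses, and the counterexamples. The simplification has two sources. Both sides of (C2) vanish identically, so there is no limit to compute. And one operator, the derivative of $T_t$ at zero taken in $L^1$, contains both $G_0$ and $\bar L$.

## 3. Proof

By the definition of $T_t$,
$$\langle T_tf,g\rangle=\mathbb E\big[f(Y_t)\,g(Y_0)\big]\qquad(f\in L^1(m),\ g\text{ bounded}).\tag{1}$$
Define
$$Af=\lim_{t\downarrow0}\frac{T_tf-f}{t}\qquad\text{(limit in }L^1(m)\text{)}$$
on the space $\mathcal D$ of all $f\in L^2(m)$ for which the limit exists and belongs to $L^2(m)$. Then $A$ extends $G_0$, and $1\in\mathcal D$.

**Step 1: the means vanish.** Taking $g=1$ in (1) gives $\int T_tf\,dm=\int f\,dm$ for all $t$. Differentiating in $t$ gives $\int G_tf\,dm=0$ on $\mathcal D_0$ and $\int Af\,dm=0$ on $\mathcal D$.

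**Step 2: $A$ is dissipative.** Let $c_n(s)=\max(-n,\min(s,n))$, and let $\Phi_n$ be a primitive of $c_n$. Then $\Phi_n$ is Lipschitz and convex, so
$$(b-a)\,c_n(a)\le\Phi_n(b)-\Phi_n(a).$$
For $f\in\mathcal D$, put $a=f(Y_0)$ and $b=f(Y_t)$, and take expectations. Since $Y_0$ and $Y_t$ have the same law, (1) gives
$$\langle T_tf-f,\,c_n(f)\rangle\le0 .$$
Divide by $t$ and let $t\downarrow0$. As $c_n(f)$ is bounded, we get $\langle Af,c_n(f)\rangle\le0$. Since $c_n(f)\to f$ in $L^2(m)$, it follows that $\langle Af,f\rangle\le0$.

**Step 3: closure.** Let $Q$ be the orthogonal projection of $L^2(m)$ onto the closure of $\mathcal D$. Put $S=QAQ$ on the dense subspace $\mathcal D+\mathcal D^\perp$. When $\mathcal D$ is dense, $S$ is simply $A$. By Steps 1 and 2, and because $Q1=1$,
$$\langle Sf,f\rangle=\langle AQf,Qf\rangle\le0,\qquad\langle Sf,1\rangle=\langle AQf,1\rangle=0.\tag{2}$$
Suppose that $f_n\to0$ and $Sf_n\to g$. For every $\varphi\in\operatorname{dom}S$ and every real $s$,
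$$0\ge\lim_n\langle S(\varphi+sf_n),\varphi+sf_n\rangle=\langle S\varphi,\varphi\rangle+s\langle g,\varphi\rangle .$$
This forces $\langle g,\varphi\rangle=0$, and so $g=0$ by density. Thus $S$ is closable.

Let $\mathcal G$ be the closure of $S$. The relations (2) pass to the closure, which with Step 1 proves (a) and (b). Part (c) holds because $Q$ fixes every element of $\mathcal D_0$.

**Step 4: the formula.** Let $h$ be a projector and assume (H). Take $f\in C_c^2(V)$ and put $u=f\circ h$. Then
$$Lu=\tfrac12\sum_{i,j\le k}\Sigma_{ij}\,(\partial_{ij}f)\circ h+\sum_{i\le k}F_i\,(\partial_if)\circ h .$$
By (H), $Lu\in L^1(\mu)$ and $\overline{Lu}=\bar Lf\in L^2(m)$. By Itô's formula,
$$M_t=u(X_t)-u(X_0)-\int_0^tLu(X_s)\,ds$$
is a local martingale. It is a martingale, because stationarity gives
$$\mathbb E\sup_{s\le t}|M_s|\le2\|u\|_\infty+t\|Lu\|_{L^1(\mu)}.$$
Conditioning on $X_0$ therefore yields
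$$\frac{P_tu-u}{t}=\frac1t\int_0^tP_sLu\,ds\longrightarrow Lu\quad\text{in }L^1(\mu)\text{ as }t\downarrow0.\tag{3}$$
Conditioning further on $Y_0$ shows that $f\in\mathcal D$ and $Af=\bar Lf$. Since $C_c^2(V)$ is dense in $L^2(m)$, we have $Q=I$. Hence $\mathcal G$ extends $A$, which proves (d). ∎

### Remarks

1. **Arbitrary $f$.** In [1], (C2) is written for all $f\in L^2(m)$, although the operators are unbounded. Outside their domains, the two sides can be read as $\frac d{dt}\int T_tf\,dm$ and $\langle f,\mathcal G^*1\rangle$. By Step 1 and (b), both exist and vanish for every $f\in L^2(m)$.

2. **The companion results.** The theorem of [1, §3.1] is identity (1). Indicator functions give
$$\frac{\langle T_t1_C,1_B\rangle}{m(B)}=\mathbb P(Y_t\in C\mid Y_0\in B),$$
and $g=1$ gives its ergodic average. (In [1], $B$ and $C$ are interchanged inside the bracket.) The corollary on weak eigenvalues in [1, §3.2] holds with zero error: if $G_t\psi=\lambda\psi$, then (b) gives $\int\mathcal G\psi\,dm=0=\lambda\int\psi\,dm$.

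3. **The content of (C2).** The limit does not say that $G_t$ approaches $\mathcal G$. Observe one of two independent standard Ornstein–Uhlenbeck processes and take $f(v)=v$. Then $G_tf=-e^{-t}f\to0$, whereas $\mathcal Gf=-f$.

4. **The word "generator".** As in [1], it refers to the identity $\mathcal G=\bar L$ on test functions. Neither paper addresses well-posedness of the reduced equation. If the closure $\mathcal G'$ of $\bar L|_{C_c^2}$ does generate a contraction semigroup on $L^2(m)$, then $\mathcal G=\mathcal G'$, domains included. Indeed, $1-\mathcal G$ is injective and extends the surjective operator $1-\mathcal G'$.

## 4. Why no strength has been lost

This section is not used in the proof. It justifies condition (H), the closure and the projection $Q$.

**Proposition.** *If $h$ is a projector and $C_c^2(V)\subset\mathcal D_0$, then (H) holds. Thus the Theorem covers every case in which (C4) is true for the operator of [1].*

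*Proof.* Let $f\in C_c^2(V)$ and $u=f\circ h\in\operatorname{dom}K$. The Markov property and the identity $P_tu-u=\int_0^tP_sKu\,ds$ show that
$$u(X_t)-u(X_0)-\int_0^tKu(X_s)\,ds$$
is a martingale. Subtract it from the local martingale $M$ given by Itô's formula. The difference $\int_0^t(Ku-Lu)(X_s)\,ds$ is a continuous local martingale of finite variation, so it vanishes. By stationarity, $Lu=Ku$ $\mu$-almost everywhere, and so $Lu\in L^2(\mu)$.

Choose $f$ equal to $v_i$, and then to $v_iv_j$, near a ball $B$. On $h^{-1}(B)$, the function $Lu$ then equals $F_i$ and $\Sigma_{ij}+x_iF_j+x_jF_i$ respectively. Hence $F_i,\Sigma_{ij}\in L^2(h^{-1}(B),\mu)$, which implies (H). ∎

The four examples below satisfy all the hypotheses of [1]:

* They have smooth coefficients and do not explode, so they are Feller.
* Their transition laws have positive densities, being either nondegenerate Gaussian or those of an elliptic diffusion. Doob's theorem [10] states that mutually equivalent transition laws converge in total variation to an invariant probability measure, if there is one. So the examples are strongly mixing.
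* They have $C_c^\infty(\mathbb R^d)\subset\operatorname{dom}K$. Indeed, the argument for (3) shows that any bounded $C^2$ function $u$ with $Lu\in L^2(\mu)$ lies in $\operatorname{dom}K$, with $Ku=Lu$.

Let $\gamma_n$ be the standard Gaussian measure on $\mathbb R^n$, with density $\rho_n$. The first two examples use the Langevin equation
$$dx=p\,dt,\qquad dp=-(x+p)\,dt+\sqrt2\,dW,\qquad x,p\in\mathbb R^n,\tag{4}$$
for which $\mu=\gamma_{2n}$. Here $K[f(x)]=p\cdot\nabla f(x)$ for $f\in C_c^2(\mathbb R^n)$.

### Example 1: $G_0$ need not be closed, even for a projector

Take (4) with $n=1$ and $h(x,p)=x$. Since $\mathbb E[p\mid x]=0$, the operator $G_0$ vanishes on the dense subspace $C_c^2(\mathbb R)$; compare [6].

If $G_0$ were closed, then $\mathcal D_0$ would be all of $L^2(m)$. The map $f\mapsto K(f\circ h)$ would then be bounded, by the closed graph theorem. This is impossible, because $\|K(f\circ h)\|_{L^2(\mu)}=\|f'\|_{L^2(m)}$ for $f\in C_c^2(\mathbb R)$.

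### Example 2: for continuous $h$, $G_0$ may have no closed extension

This shows that $Q$ cannot be omitted in general. Take (4) with $n=2$. For a bounded continuous function $\beta$ on $\mathbb R^2$, let
$$h(x,p)=(x,w),\qquad w=p_1+\beta(x)p_2,\qquad Z_\beta=\partial_1+\beta\,\partial_2 .$$
The map $h:\mathbb R^4\to\mathbb R^3$ is continuous and onto. Gaussian conditioning gives $\mathbb E[p\mid x,w]=w(1,\beta)/(1+\beta^2)$. So, for $f=f(x)$ in $C_c^\infty(\mathbb R^2)$,
$$G_0f=\frac{w\,Z_\beta f}{1+\beta^2},\qquad\|G_0f\|_{L^2(m)}\le\|Z_\beta f\|_\infty,\qquad\langle G_0f,w\rangle=\int Z_\beta f\,d\gamma_2 .\tag{5}$$

We build $\beta$ by adding small, fast oscillations, as in convex integration. Fix a nonzero $\chi\in C_c^\infty(\mathbb R^2)$ and set $\beta_0=0$. Given $\beta_{j-1}\in C_c^\infty(\mathbb R^2)$, solve
$$Z_{\beta_{j-1}}\psi=0,\qquad\psi(0,x_2)=x_2$$
by characteristics. The solution is smooth and has $\partial_2\psi>0$. Put
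$$\beta_j=\beta_{j-1}+\varepsilon\,\frac{\chi\cos N\psi}{\partial_2\psi},\qquad f_j=\frac{\chi\sin N\psi}{\varepsilon N}.$$
Then $Z_{\beta_j}\psi=\varepsilon\chi\cos N\psi$. Hence, for fixed $\varepsilon>0$,
$$Z_{\beta_j}f_j=\chi^2\cos^2N\psi+O(1/N)\quad\text{uniformly.}$$

First choose $\varepsilon$ so small that, for every $N$,
$$\|\beta_j-\beta_{j-1}\|_\infty\le2^{-j}\Big(1+\sum_{i<j}\|\partial_2f_i\|_\infty\Big)^{-1}.$$
Then choose $N$ so large that $\|f_j\|_\infty$, the $O(1/N)$ term and $|\int\chi^2\cos2N\psi\,d\gamma_2|$ are all less than $1/j$. The last bound uses the Riemann–Lebesgue lemma in the coordinates $(x_1,\psi)$.

The uniform limit $\beta=\lim\beta_j$ satisfies $\|Z_\beta f_j-Z_{\beta_j}f_j\|_\infty\le2^{-j}$. We have $f_j\to0$ in $L^2(m)$. By (5), the sequence $G_0f_j$ is bounded, and
$$\langle G_0f_j,w\rangle\to\tfrac12\int\chi^2d\gamma_2>0 .$$
So a subsequence of $G_0f_j$ converges weakly to some $g\ne0$. A closed subspace is weakly closed, so the closure of the graph of $G_0$ contains $(0,g)$. Thus $G_0$ is not closable.

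### Example 3: for a projector, $\mathcal D_0$ may contain only constants

Let $h(x,y)=x$, where
$$dx=-(1+y^2)\,x\,dt+\sqrt{2(1+y^2)}\,dW^1,\qquad dy=-\frac{y}{1+y^2}\,dt+dW^2 .$$
The Cauchy law is invariant for $y$. Given the path of $y$, the process $x$ is a standard Ornstein–Uhlenbeck process run with the clock $\tau_t=\int_0^t(1+y_s^2)\,ds$. So $\mu=\gamma_1\otimes\text{Cauchy}$ is invariant. Here $\bar\Sigma_{11}\equiv+\infty$, and the formula in (C4) has no meaning.

Moreover, $T_t=\mathbb E\,U_{\tau_t}$, where $U$ is the Ornstein–Uhlenbeck semigroup. This semigroup is self-adjoint with spectral gap $1$, so
$$\frac{\langle f-T_tf,f\rangle}{t}\ge\operatorname{Var}_m(f)\;\mathbb E\,\frac{1-e^{-\tau_t}}{t}.$$
As $t\downarrow0$, the last expectation tends to $\infty$ by Fatou's lemma, because $\mathbb E(1+y_0^2)=\infty$. For $f\in\mathcal D_0$ the left side has a finite limit, so $f$ is constant.

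### Example 4: without (H), the theorem fails even when $\bar F$ and $\bar\Sigma$ are locally bounded

Let $h(v,z)=v$ on $\mathbb R^2\times\mathbb R$, and write $\nabla^\perp=(-\partial_{v_2},\partial_{v_1})$. Take $\chi\in C_c^\infty(\mathbb R^2)$, and $\eta\in C_c^\infty((1,2))$ with $\int\eta=1$. Define
$$b(v,z)=\frac{\nabla^\perp\big[\chi(v)\,v_2\,\eta(v_2z)\big]}{\rho_2(v)\rho_1(z)},$$
and consider, with independent Brownian motions $W$ and $W'$,
$$dv=(-v+b(v,z))\,dt+\sqrt2\,dW,\qquad dz=-z\,dt+\sqrt2\,dW' .$$
Given the path of $z$, the drift of $v$ is Lipschitz in $v$, uniformly on bounded time intervals. The equation for $v$ preserves $\gamma_2$, because $\operatorname{div}_v(\rho_2b)=0$. So there is no explosion, and $\mu=\gamma_3$ is invariant.

For every $v$, the function $b(v,\cdot)$ has compact support; it vanishes identically when $v_2=0$. Hence all fibre integrals converge absolutely. Since $\int v_2\,\eta(v_2z)\,dz=\operatorname{sgn}v_2$, we find
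$$\bar\Sigma=2I,\qquad\bar F(v)=-v+\operatorname{sgn}(v_2)\,\frac{\nabla^\perp\chi(v)}{\rho_2(v)} .$$
For $f\in C_c^\infty(\mathbb R^2)$, integration by parts in the two half-planes gives
$$\langle\bar Lf,f\rangle=-\int|\nabla f|^2\,d\gamma_2+\int_{\mathbb R}\big(\chi\,\partial_1(f^2)\big)(s,0)\,ds .$$
Fix an $f$ that does not vanish identically on the axis $v_2=0$, and take $\chi=C\,\partial_1(f^2)$ with $C$ large. Then $\langle\bar Lf,f\rangle>0$. So no dissipative operator agrees with $\bar L$ on $C_c^2(V)$, and (C1) and (C4) cannot both hold.
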